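\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\td}{\operatorname{t.d.}}
\newcommand{\htt}{\operatorname{ht}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\ $\diamondsuit$\par\bigskip}
\begin{document}

\begin{center}
{\Large\bf Adjacent prime ideals under extension of the base field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\hrule\medskip
\noindent{\large\bf Abstract}\medskip

\noindent We give a short proof of the theorem of Bouchiba, Dobbs and Kabbaj on the passage of the stably strong S-property and of universal catenarity from a $k$-algebra $A$ to $K\otimes_kA$. The Hilbert basis theorem shows that finitely many pairs of adjacent primes of $K\otimes_kA$ remain adjacent over a suitable finitely generated subfield of $K$. Both assertions follow from this one fact, under slightly weaker hypotheses than the original ones.
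\medskip\hrule\bigskip

\section{Introduction}

Rings are commutative with identity, and $k$ is a fixed field. If $p$ is a prime ideal of a $k$-algebra $A$, then $k_A(p)$ is the quotient field of $A/p$. Transcendence degrees are taken over $k$, and $\td(A)$ is the supremum of the $\td(A/p)$. Primes $P\subsetneq Q$ are \emph{adjacent} if no prime lies strictly between them, and a finite chain is \emph{saturated} if its consecutive terms are adjacent. A ring is \emph{LFD} if all its primes have finite height. It satisfies \emph{MPC} if every prime contains only one minimal prime. Apart from basic facts on fields, localization and tensor products, our proof needs only two textbook results [1]: a polynomial ring in $d$ variables over a field is Noetherian of dimension $d$, and integral extensions satisfy incomparability.

Strong S-rings go back to Kaplansky [6]. Their stable version was studied by Malik and Mott [7], and universally catenarian domains by Bouvier, Dobbs and Fontana [3]. We use the definitions of [2]. A ring $R$ is a \emph{strong S-ring} if $P[X]\subsetneq Q[X]$ are adjacent in $R[X]$ whenever $P\subsetneq Q$ are adjacent in $R$. It is \emph{catenarian} if it is LFD, satisfies MPC, and $\htt(Q)=\htt(P)+1$ for all adjacent $P\subsetneq Q$. It is a \emph{stably strong S-ring} (resp., \emph{universally catenarian}) if $R[X_1,\dots,X_n]$ is a strong S-ring (resp., catenarian) for all $n\geq1$.

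The main theorem of Bouchiba, Dobbs and Kabbaj [2, Theorem 4.13] concerns an LFD $k$-algebra $A$ and a field extension $K$ of $k$, one of which has finite transcendence degree. It assumes that, for some transcendence basis $B$ of $K$, the separable algebraic closure $L$ of $k(B)$ in $K$ is finite over $k(B)$. The conclusion is that $K\otimes_kA$ inherits the stably strong S-property from $A$, and also universal catenarity provided $K\otimes_kA$ satisfies MPC. Tousi and Yassemi [10] later obtained the transfer of universal catenarity when $K$ is finitely generated, when $A$ is Noetherian and $\td(K)<\infty$, and when $K\otimes_kA$ is Noetherian. These cases do not cover the theorem, and we know of no proof of the full statement other than the original.

That proof climbs the tower $k\subseteq k(B)\subseteq L\subseteq K$ one step at a time. The first step [2, Proposition 4.14] is the long one. Using results of Sharp [8] and Wadsworth [11], the ring $k(B)\otimes_kA$ is shown to be LFD. It is then analysed as a direct limit: every prime is extended from a finite stage, saturation is characterized in terms of all the stages, and heights are computed as suprema over the stages.

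Here we pass from $K$ to a single finitely generated subfield, with no induction on the tower and no direct limit. The subfield is generated, essentially, by the coefficients of finitely many elements supplied by the Hilbert basis theorem. Only the smaller prime of an adjacent pair has to be defined over it, and no heights are compared between the two rings. The LFD property plays no part in the assertion on strong S-rings.

Several ideas are borrowed. Testing adjacency by extending primes from a smaller field comes from [2, Proposition 4.14], and our bound on heights is the count in [2, Proposition 4.1]. Lemma 3.2(a) is the easy inequality in Sharp's dimension formula [8]. Defining an ideal over the field generated by the coefficients of its generators is a classical device. For related descents of primes to a finite stage, see [4], [5] and [9].

Section 2 records two formal remarks. Section 3 contains the theorem and its proof, which invokes no result of [2]. Section 4 gives two examples.

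\section{Preliminaries}

It is convenient to isolate the following condition on a ring.
\medskip

\noindent$(C)$: Any two saturated chains of primes with the same endpoints have the same length.

\begin{lem}
a) A ring is catenarian if and only if it is LFD and satisfies MPC and $(C)$.

b) Let $A$ be a $k$-algebra and $F$ a finitely generated field extension of $k$. If $A$ is a stably strong S-ring (resp., universally catenarian), then $F\otimes_kA$ is a strong S-ring (resp., satisfies $(C)$).
\end{lem}

\begin{pf}
a) In a catenarian ring, a saturated chain from $P$ to $Q$ has length $\htt(Q)-\htt(P)$. Conversely, let $P\subsetneq Q$ be adjacent, and take chains of lengths $\htt(P)$ and $\htt(Q)$ ending at $P$ and $Q$. They are saturated, and by MPC they start at the same minimal prime. Append $Q$ to the first chain and apply $(C)$.

b) The ring $F\otimes_kA$ is a localization of a quotient of some $A[X_1,\dots,X_m]$. Both properties pass to quotients and localizations, since these operations do not change the set of primes between two surviving primes.
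\end{pf}

\section{Strong S-property and catenarity}

The following statement contains [2, Theorem 4.13]. It omits the LFD hypothesis, and it does not require a common bound on the $\td(A/p)$.

\begin{thm}
Let $A$ be a $k$-algebra, $K$ a field extension of $k$ with transcendence basis $B$, and $L$ the separable algebraic closure of $k(B)$ in $K$. Suppose that

{\rm (i)} $[L:k(B)]<\infty$, and

{\rm (ii)} $d(p):=\min(\td(K),\td(A/p))$ is finite for every prime $p$ of $A$.

\noindent Then:

a) If $A$ is a stably strong S-ring, so is $K\otimes_kA$.

b) If $A$ is universally catenarian and $K\otimes_kA$ satisfies MPC, then $K\otimes_kA$ is universally catenarian.
\end{thm}

We assume (i) and (ii) for the rest of this section and put $T:=K\otimes_kA$. For a field $F$ between $k$ and $K$ and a prime $P$ of $T$, we write
\[T_F:=F\otimes_kA\subseteq T,\qquad P_F:=P\cap T_F.\]
Two lemmas prepare the proof, one for each hypothesis. The first uses (ii).

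\begin{lem}
Let $p$ be a prime of $A$.

a) A chain of primes of $T$ lying over $p$ has at most $d(p)+1$ terms.

b) Each prime $P$ of $T$ lying over $p$ has a finite subset $\Sigma_P$ that is contained in no prime $P'\subsetneq P$ lying over $p$.
\end{lem}

\begin{pf}
The map $P\mapsto P\Phi$ is an order isomorphism from the primes of $T$ over $p$ to the primes of $\Phi:=K\otimes_kk_A(p)$. One of the fields $K$, $k_A(p)$ has a transcendence basis $x_1,\dots,x_d$ with $d=d(p)$. Call the other field $M$. Then $\Phi$ is integral over its subring
\[R:=k(x_1,\dots,x_d)\otimes_kM.\]
As a localization of $M[x_1,\dots,x_d]$, the ring $R$ is Noetherian of dimension at most $d$. By incomparability, primes $P'\subsetneq P$ over $p$ satisfy $P'\Phi\cap R\subsetneq P\Phi\cap R$. This gives (a). It also gives (b), if we choose a finite set $\Sigma_P\subseteq P$ such that $\Sigma_P\Phi$ contains the finitely generated ideal $P\Phi\cap R$ of $R$.
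\end{pf}

The second lemma uses (i).

\begin{lem}
For each finite set $\Sigma\subseteq T$ there is a finitely generated subextension $F$ of $K/k$ such that $\Sigma\subseteq T_F$ and, for every prime $N$ of $T_F$, the ideal $N^*:=\sqrt{NT}$ is a prime of $T$ lying over $N$.
\end{lem}

\begin{pf}
Choose a finite set $\Gamma\subseteq K$ with $\Sigma\subseteq T_{k(\Gamma)}$ and $L\subseteq k(B)(\Gamma)$. Choose a finite set $E\subseteq B$ such that $\Gamma$ is algebraic over $k(E)$, and put $F:=k(E\cup\Gamma)$. Since $F$ is algebraic over $k(E)$, the set $B':=B\setminus E$ is algebraically independent over $F$. Since $F(B')\supseteq L$, the field $K$ is purely inseparable over $F(B')$.

Let $D:=T_F/N$. Then
\[D\ \subseteq\ F(B')\otimes_FD\ \subseteq\ K\otimes_FD\ =\ T/NT.\]
The middle ring is a domain, being a localization of the polynomial ring $D[B']$. Every element of $T/NT$ has a power in this domain: in characteristic zero the two rings are equal, and otherwise one applies a power of the Frobenius map. So if $uv$ is nilpotent in $T/NT$, there is an $m\geq1$ such that $u^m,v^m$ lie in the domain and $u^mv^m=0$, whence $u$ or $v$ is nilpotent. Thus the nilradical of $T/NT$ is prime, and it meets $D$ in $(0)$.
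\end{pf}

Together the lemmas give the fact on which both parts of the theorem rest.

\begin{pro}
Given a finite set $\Sigma\subseteq T$ and finitely many pairs $P\subsetneq Q$ of adjacent primes of $T$, there is a finitely generated subextension $F$ of $K/k$ such that $\Sigma\subseteq T_F$ and $P_F\subsetneq Q_F$ are adjacent for each of these pairs.
\end{pro}

\begin{pf}
For each pair, add to $\Sigma$ the set $\Sigma_P$ of Lemma 3.2 and an element of $Q\setminus P$. Take $F$ as in Lemma 3.3, and consider one of the pairs. By construction, $P_F\neq Q_F$. The prime $(P_F)^*$ is contained in $P$, contains $\Sigma_P$, and lies over $P_F\cap A=P\cap A$. Hence $(P_F)^*=P$.

If now $N$ is a prime with $P_F\subseteq N\subseteq Q_F$, then
\[P=(P_F)^*\subseteq N^*\subseteq Q.\]
So $N^*$ is $P$ or $Q$, and $N=N^*\cap T_F$ is $P_F$ or $Q_F$.
\end{pf}

\begin{pf}[Proof of Theorem 3.1]
We have $T[X_1,\dots,X_n]=K\otimes_kA[X_1,\dots,X_n]$, and the hypotheses persist when $A$ is replaced by $A[X_1,\dots,X_n]$. Indeed, the transcendence degrees in (ii) grow by at most $n$, and MPC persists because the minimal primes of $T[X_1,\dots,X_n]$ are the extensions of those of $T$. It therefore suffices to show that $T$ is a strong S-ring in (a), and that $T$ is catenarian in (b). In (b), the replacement also lets us assume that $A$ itself is catenarian.

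a) Suppose that $P\subsetneq Q$ are adjacent in $T$ and that $J$ is a prime with $P[X]\subsetneq J\subsetneq Q[X]$. Pick $f\in J\setminus P[X]$ and $g\in Q[X]\setminus J$. Apply Proposition 3.4 to this pair, with $\Sigma$ the set of coefficients of $f$ and $g$. Then $P_F\subsetneq Q_F$ are adjacent, while
\[P_F[X]\subsetneq J\cap T_F[X]\subsetneq Q_F[X].\]
This contradicts Lemma 2.1(b).

b) Given two saturated chains of $T$ with the same endpoints, apply Proposition 3.4 to all their pairs of consecutive terms. The chains contract to saturated chains of $T_F$ with common endpoints and unchanged lengths. These lengths are equal by Lemma 2.1(b), so $T$ satisfies $(C)$.

By Lemma 2.1(a), it remains to see that $T$ is LFD. Let $Q$ be a prime of $T$, let $q:=Q\cap A$, and let $p_0$ be the unique minimal prime of $A$ contained in $q$. A chain ending at $Q$ contracts to at most $\htt(q)+1$ distinct primes $p$ of $A$. Each of them contains $p_0$, so $d(p)\leq d(p_0)$. By Lemma 3.2(a), the chain has at most $(\htt(q)+1)(d(p_0)+1)$ terms.
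\end{pf}

\section{Examples}

The first example shows that the field $F$ in Proposition 3.4 has to depend on the given primes.

\begin{example}
There exist $A$ and $K$ satisfying {\rm (i)} and {\rm (ii)} such that, for every finitely generated subextension $F$ of $K/k$, some adjacent primes of $T$ have contractions to $T_F$ that are distinct but not adjacent.
\end{example}

Take $A:=k[X,Y]$ and $K:=k(t_1,t_2,\dots)$. Given $F$, choose $t\in K$ transcendental over $F$. The primes $(Y-tX)\subsetneq(X,Y)$ are adjacent in $K[X,Y]$. Since $X$ and $tX$ are algebraically independent over $F$, they contract to $(0)\subsetneq(X,Y)$ in $F[X,Y]$. $\diamondsuit$
\bigskip

Hypothesis (ii) is necessary for the conclusion of Theorem 3.1(b), since by [2, Proposition 4.1(a)] it holds whenever $K\otimes_kA$ is LFD. The last example shows that it cannot be omitted from Theorem 3.1(a) either, even when $A$ is a field.

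\begin{example}
There exists a purely transcendental extension $K$ of $k$ such that $K\otimes_kK$ is not a strong S-ring.
\end{example}

Let $K:=k(B)$, where $B$ is an infinite set of indeterminates with $|B|\geq|k|$. We use the familiar domain $D:=K+m$, where $m$ is the maximal ideal of $V:=K(X)[Y]_{(Y)}$ (cf.\ [2, Example 5.3]). It is local with maximal ideal $m$. The primes $(0)\subsetneq m$ are adjacent, because for $0\neq a\in m$ every element of $m$ has a power in $am$. The kernel of the map $D[Z]\to V$, $Z\mapsto X$, contains $YZ-XY$ but not $Y$. It lies in $m[Z]$, because $X$ is transcendental over $K$ in $V/m$. Hence $D$ is not a strong S-ring.

It now suffices to exhibit $D$ as a quotient of $K\otimes_kK$. Since $|m|=|B|$, we can write $m=\{m_b:b\in B\}$. The $k$-algebra map $k[B]\to D$, $b\mapsto b+m_b$, reduces modulo $m$ to the inclusion $k[B]\subseteq K$. It therefore sends nonzero elements to units and extends to a map $\tau:K\to D$. The image of $K\otimes_kK\to D$, $u\otimes v\mapsto u\tau(v)$, contains $K$ and every $m_b=\tau(b)-b$, so it is all of $D$. $\diamondsuit$
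\bigskip\bigskip

\noindent{\bf References}

\begin{list}{}{\itemsep=1mm \parsep=0mm \labelwidth=8mm \leftmargin=10mm}

\item[{[1]}] M.F. Atiyah, I.G. Macdonald, Introduction to commutative algebra, Addison-Wesley, Reading, Mass., 1969.

\item[{[2]}] S. Bouchiba, D.E. Dobbs, S. Kabbaj, On the prime ideal structure of tensor products of algebras, J. Pure Appl. Algebra 176 (2002) 89--112; arXiv:math/0606689.

\item[{[3]}] A. Bouvier, D.E. Dobbs, M. Fontana, Universally catenarian integral domains, Advances in Math. 72 (1988) 211--238.

\item[{[4]}] M. Fern\'andez-Lebr\'on, L. Narv\'aez-Macarro, Conservation of the noetherianity by perfect transcendental field extensions, arXiv:math/0103099.

\item[{[5]}] R. Gilmer, W. Heinzer, Prime ideals of finite height in polynomial rings, Houston J. Math. 24 (1998), no.~1.

\item[{[6]}] I. Kaplansky, Commutative rings, rev. ed., University of Chicago Press, Chicago, 1974.

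\item[{[7]}] S. Malik, J.L. Mott, Strong S-domains, J. Pure Appl. Algebra 28 (1983) 249--264.

\item[{[8]}] R.Y. Sharp, The dimension of the tensor product of two field extensions, Bull. London Math. Soc. 9 (1977) 42--48.

\item[{[9]}] A. Snowden, Relative big polynomial rings, arXiv:2002.09665.

\item[{[10]}] M. Tousi, S. Yassemi, Catenary, locally equidimensional, and tensor product of algebras, Comm. Algebra 33 (2005), doi:10.1081/AGB-200053803.

\item[{[11]}] A.R. Wadsworth, The Krull dimension of tensor products of commutative algebras over a field, J. London Math. Soc. 19 (1979) 391--401.

\end{list}
\end{document}
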